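# Existence and stability of chirped resonant states in femtosecond fiber optics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find necessary and sufficient conditions for a higher-order nonlinear Schrödinger model with a moving potential to support resonant states, whose shape is independent of their power. We obtain all such states, including those that carry a current, and analyze their stability rigorously. The fundamental chirped Gaussian beam is nonlinearly stable at every power, and it stays close to its shape over all distances when the fiber parameters are slightly detuned. The first excited beam is spectrally stable at low power. In contrast, the Airy beams and all periodic beams of non-constant intensity are linearly unstable at every amplitude.

## 1. Introduction

Optical solitons were predicted by Hasegawa and Tappert [1] and observed by Mollenauer, Stolen and Gordon [2]. For femtosecond pulses, Kodama and Hasegawa [3] added higher-order terms to the nonlinear Schrödinger equation. Away from zero group-velocity dispersion, third-order dispersion is negligible. With a moving real potential the model is then

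$$
iQ_z+\tfrac12Q_{xx}+|Q|^2Q+i\epsilon\left[B(|Q|^2Q)_x+CQ(|Q|^2)_x\right]-V(\xi)Q=0,\qquad \xi=x-vz. \tag{1}
$$

The real constants $B$ and $C$ measure self-steepening and self-frequency shift.

For $V=0$, Vyas et al. [4] derived the chirp of travelling waves and noticed that the unchirped ones can obey a linear equation. Pathania, Goyal, Raju and Kumar [5] obtained chirped Gaussian, Airy and periodic resonant states for quadratic, linear and constant potentials. They treated one parameter regime and zero current. Their evidence for stability is a simulation of the first excited Gaussian beam.

A gauge transformation of Kundu's type [6] connects Eq. (1) with the chiral equation of Aglietti et al. [7], which also describes certain Bose–Einstein condensates. In that setting, trapped excitations were studied in [8] and the modulational instability of plane waves in [9]. Arazo et al. [10] observed that superpositions of two plane waves are exact solutions, and found examples that are numerically stable on a ring. The stability of periodic waves has been classified for the integrable derivative equation [11], which is the case $C=V=0$ and lies outside the resonant regime.

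In the present work we first classify the resonant states (Theorem 1). This corrects the parameter condition of [5] and removes its restriction to zero current. Our main results, Theorems 2–5, concern the stability of all three families of beams. To our knowledge they are new for the chiral equation as well. Three of them hold with no restriction on the amplitude.

## 2. Chirped resonant states

Define $H=-\frac12\partial_\xi^2+V$ and

$$
b=\epsilon B,\qquad \gamma=\frac\epsilon2(3B+2C),\qquad g=bv-1,\qquad h=\frac{\gamma(\gamma-2b)}2=\frac{\epsilon^2}{8}(3B+2C)(2C-B).
$$

Substituting $Q=q(\xi,z)e^{i(v\xi+v^2z/2)}$ and writing $\sigma=|q|^2$, we get

$$
iq_z=Hq+g\sigma q-ib\sigma q_\xi-i(\gamma-b/2)\sigma_\xi q .
$$

Hence $\sigma_z+j_\xi=0$, where $j=\operatorname{Im}(\bar qq_\xi)+\gamma\sigma^2$. We may therefore choose $\Phi$ with $\Phi_\xi=\sigma$ and $\Phi_z=-j$, and set

$$
Q=u\,\exp\!\left[i\left(v\xi+\tfrac12v^2z-\gamma\Phi\right)\right]. \tag{2}
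$$

Then $j=\operatorname{Im}(\bar uu_\xi)$. Using $\sigma u_\xi=u(\sigma_\xi/2+ij)$, the terms in $\sigma_\xi u$ cancel and Eq. (1) becomes

$$
iu_z=Hu+\left(bj+g\sigma+h\sigma^2\right)u. \tag{3}
$$

A *travelling wave* is a classical solution $Q=f(\xi)e^{-i\omega z}$. A non-constant profile $\rho\ge0$ is *resonant* if $s\rho$ is the modulus of a travelling wave for at least two values of $s>0$.

**Theorem 1.** *Let $V$ be continuous. Resonant profiles exist if and only if $g=h=0$, that is,*

$$
\epsilon Bv=1\qquad\text{and}\qquad (2C-B)(2C+3B)=0. \tag{4}
$$

*In that case the travelling waves are exactly*

$$
Q=\varphi(\xi)\exp\!\left[i\left(v\xi-\gamma\!\int_0^\xi|\varphi|^2-\omega z\right)\right],\qquad \omega=E-\frac{v^2}2+(b-\gamma)I, \tag{5}
$$

*where $E$ is real, $\varphi$ is any real or complex solution of $H\varphi=E\varphi$, and $I=\operatorname{Im}(\bar\varphi\varphi')$ is its constant current.*

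*Proof.* For a travelling wave $\sigma_z=0$, so $j$ is a constant $I$. Thus $\Phi=\int_0^\xi\sigma-Iz$, and $u$ is stationary. If $g=h=0$, the nonlinearity in (3) is the constant $bI$. This gives (5) and its converse, and $\varphi$ may be multiplied by any constant.

Conversely, if $|u|=s\rho$, then wherever $\rho>0$,

$$
-\frac{\rho''}{2\rho}+V+\frac{I^2}{2s^4\rho^4}+gs^2\rho^2+hs^4\rho^4=\text{const}.
$$

Subtract these identities for two values of $s$. Since $\rho$ takes an interval of positive values, the functions $\rho^{-4},1,\rho^2,\rho^4$ are linearly independent. Hence $g=h=0$. ∎

The frequency chirp of (5) is

$$
\delta\omega=-v-\frac{I}{|\varphi|^2}+\gamma|\varphi|^2 .
$$

On the branch $2C=B$ we have $\gamma=2/v$, and on the branch $2C=-3B$ we have $\gamma=0$.

The condition given in [5] is $2C=3B$. It comes from a coefficient $2C+B$ in the phase equation, where Eq. (1) gives $2C+3B$, in agreement with [4]. At $2C=3B$ one has $h=3b^2/2\neq0$, so there are no resonant profiles. The beams of [5] do solve Eq. (1) when $2C=B$.

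### 2.1 Chirped Gaussian beams

For $V=k_1\xi^2$ with $k_1>0$, let $\varphi_n$ be the normalized Hermite eigenfunctions, with $E_n=(n+\frac12)\sqrt{2k_1}$. Taking $\varphi=\sqrt P\,\varphi_n$ gives a beam of any power $P$.

### 2.2 Chirped Airy beams

For $V=k_2\xi$ with $k_2>0$, a translation makes $E=0$. The bounded beams are

$$
\varphi=a\operatorname{Ai}(\kappa\xi),\qquad \kappa=(2k_2)^{1/3}. \tag{6}
$$

The potential $V=k_2|\xi|$ has a ground state of finite power, $a\operatorname{Ai}(\kappa|\xi|+a_1')$, where $a_1'$ is the first zero of $\operatorname{Ai}'$.

### 2.3 Chirped periodic beams

For constant $V$ and $k>0$ we have

$$
\varphi=a_+e^{ik\xi}+a_-e^{-ik\xi},\qquad I=k(|a_+|^2-|a_-|^2). \tag{7}
$$

The periodic beams of [5] are the case $|a_+|=|a_-|$.

## 3. Stability analysis

Under (4), write $u=e^{-i(E+bI)z}(\varphi+w)$ and $L=H-E$. The linearization of (3) is

$$
iw_z=Lw+b\varphi\,\operatorname{Im}(\bar\varphi w'+\bar w\varphi'). \tag{8}
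$$

Note that (4) forces $b\ne0$. Unlabelled norms are $L^2$ norms, and $c_*$ denotes a constant that may change from line to line.

### 3.1 Gaussian beams

Call $V$ *trapping* if $V\ge0$, $V\to\infty$ as $|\xi|\to\infty$, and $V=V_1+V_2$. Here $V_1$ is smooth with bounded derivatives of every order $\ge2$, and $V_2$ is bounded and Lipschitz. Both $k_1\xi^2$ and $k_2|\xi|$ are trapping.

Let $\Sigma=\{u\in H^1:\sqrt V\,u\in L^2\}$, which embeds compactly in $L^2\cap L^\infty$. We take $\Phi=\int_{-\infty}^\xi\sigma$. Then (2) is a bijection of $\Sigma$ that commutes with constant phases and is Lipschitz in both directions on bounded sets. Orbital stability for (1) and for (3) are therefore equivalent.

**Lemma 1.** *Let $V$ be trapping, $u_0\in\Sigma$, $P=\|u_0\|^2$ and $hP^2>-3/2$. Then (3) has a unique global solution $u\in C(\mathbb R;\Sigma)$ with $u(0)=u_0$. It conserves $P$ and*

$$
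\mathcal E=\langle u,Hu\rangle+\int\left(\tfrac g2\sigma^2+\tfrac h3\sigma^3\right)d\xi .
$$

*Proof.* We adapt the gauge method of Hayashi and Ozawa [12].

*Existence.* Replace $j$ in (3) by $\theta_\delta*j$, where $\theta_\delta$ is an even mollifier. The nonlinearity is then locally Lipschitz on $\Sigma$, so local solutions exist. They conserve $P$, and

$$
\frac{d\mathcal E}{dz}=-b\int(\theta_\delta'*j)\,j=0
$$

because $\theta_\delta'$ is odd.

The inequality $\|u\|_\infty^2\le\|u\|\|u'\|$ gives $\int\sigma^2\le P^{3/2}\|u'\|$ and $\int\sigma^3\le P^2\|u'\|^2$. Hence the solutions are global and bounded in $\Sigma$ uniformly in $\delta$, with $u_z$ bounded in $\Sigma^*$.

A subsequence converges in $L^2\cap L^\infty$, locally uniformly in $z$, and weakly in $\Sigma$. The currents converge weakly in $L^2$. The limit solves (3), conserves $P$, and satisfies $\mathcal E(z)\le\mathcal E(0)$.

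*Regularity.* Let $u\in L^\infty_{\rm loc}\Sigma$ be any solution, and put $\mathcal S=i\partial_z-H$. Write $\equiv$ for equality of distributions modulo $V'u$ and monomials in $u,\bar u,u',\bar u'$ of degree at least three with at most two differentiated factors. From (3),

$$
\mathcal Su'\equiv-\tfrac{ib}2\left(\sigma u''-u^2\bar u''\right),\qquad \mathcal S(\sigma u)\equiv u^2\bar u''.
$$

Set $r=e^{ib\Phi/2}\left(u'-\frac{ib}2\sigma u\right)$. Commuting $\mathcal S$ with the exponential contributes $\frac{ib}2\sigma u''$ modulo such terms. All second derivatives cancel, so $e^{-ib\Phi/2}\mathcal Sr\equiv0$. Since $|V'|^2\le c_*(1+V)$, we obtain $\mathcal Sr\in L^\infty_{\rm loc}(L^1+L^2)$.

For small $|z|$, the propagator of $-\frac12\partial_\xi^2+V_1$ maps $L^1$ to $L^\infty$ with norm $O(|z|^{-1/2})$. It therefore obeys the Strichartz estimates locally in $z$ [13]: data in $L^2$ and a source in $L^{4/3}L^1+L^1L^2$ give a solution in $L^4L^\infty$. Treating $V_2r$ as a source, we conclude that $r$, and hence $u'$, lies in $L^4_{\rm loc}L^\infty$.

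*Uniqueness.* For two solutions put $y=u_1-u_2$. Then

$$
j_1-j_2=\operatorname{Im}\big(\bar y(u_1'+u_2')\big)+\big(\operatorname{Im}\bar u_2y\big)'.
$$

In $\frac d{dz}\|y\|^2$ this is multiplied by $-2b\operatorname{Im}(\bar u_2y)$, so its last term integrates to zero. Thus

$$
\left|\tfrac d{dz}\|y\|^2\right|\le c_*\left(1+\|u_1'\|_\infty+\|u_2'\|_\infty\right)\|y\|^2,
$$

and Gronwall's inequality gives uniqueness.

Applying the energy inequality backwards in $z$ now gives conservation of $\mathcal E$. Together with weak continuity, this gives continuity in $\Sigma$. ∎

Let $\varphi_0$ be the normalized ground state of $H$, and let $\Delta=E_1-E_0>0$ be the spectral gap. Put $\Lambda(u)=\langle u,(H-E_0)u\rangle$ and $\|u\|_\Sigma^2=\|u\|^2+\Lambda(u)$. For $a>0$ define

$$
d(z)=\min_\theta\|u(z)-ae^{i\theta}\varphi_0\|_\Sigma .
$$

**Theorem 2.** *Let $V$ be trapping. Under (4), for every amplitude $a$ and every $u_0\in\Sigma$,*

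$$
d(z)\le2\left(1+\Delta^{-1/2}\right)d(0)\qquad\text{for all }z. \tag{9}
$$

*If $u_0$ lies in a fixed bounded subset of $\Sigma$ and $|g|+|h|$ is small, the same bound holds with $d(0)$ replaced by $\left[d(0)^2+c_*(|g|+|h|)\right]^{1/2}$.*

*Proof.* When $g=h=0$, Lemma 1 shows that the nonlinear flow conserves the quadratic quantity $\Lambda$. Hence $\Lambda(u(z))\le d(0)^2$.

Write $u=\alpha\varphi_0+u^\perp$ with $u^\perp\perp\varphi_0$. Then $\|u^\perp\|\le\Delta^{-1/2}d(0)$. Also $\big||\alpha|-\sqrt P\big|\le\|u^\perp\|$ and $|\sqrt P-a|\le d(0)$. Substituting in

$$
d(z)\le\big||\alpha|-a\big|+\|u^\perp\|+\Lambda^{1/2}
$$

gives (9).

In the detuned case $u$ stays bounded in $\Sigma$. Conservation of $\mathcal E$ and $P$ gives $\Lambda(u(z))\le d(0)^2+c_*(|g|+|h|)$, and the same steps apply. ∎

The constant in (9) depends on neither the power nor the self-steepening, and the perturbation need not be small. The theorem also covers the finite-power Airy beam of Section 2.2.

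We turn to the state simulated in [5], which is not an energy minimizer.

**Theorem 3.** *Assume (4) and $V=k_1\xi^2$. There is an absolute constant $\beta_0>0$ such that, for $|b|P<\beta_0$, the linearization about $\sqrt P\,\varphi_1$ has purely imaginary spectrum.*

*Proof.* Rescale so that $V=\xi^2/2$. This leaves $\beta=bP$ unchanged, and $L\varphi_n=\ell_n\varphi_n$ with $\ell_n=n-1$. With $w=s+iy$, Eq. (8) reads

$$
s_z=Ly,\qquad y_z=-Ls-\beta My,\qquad My=\varphi_1W[y],\qquad W[y]=\varphi_1y'-\varphi_1'y.
$$

The operator $M$ is bounded from $\Sigma$ to $L^2$, so it is relatively compact and the spectrum is discrete.

We have $W[y]'=-2\varphi_1Ly$. Integration by parts then shows that $\langle s,Ls\rangle+\langle y,Ly\rangle$ is conserved. It also shows that the entries $M_{mn}=\langle\varphi_m,M\varphi_n\rangle$ satisfy

$$
\ell_mM_{mn}=-\ell_nM_{nm}. \tag{10}
$$

Suppose $(s,y)e^{-i\Omega z}$ is a mode with $\Omega$ non-real. The conserved form must vanish on it, so its Hermite coefficients satisfy

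$$
\sum_{n\ge2}\ell_n\left(|s_n|^2+|y_n|^2\right)=|s_0|^2+|y_0|^2. \tag{11}
$$

The right side is nonzero, since otherwise $s$ and $y$ are multiples of $\varphi_1$ and $\Omega=0$. Normalize it to $1$. Since $M\varphi_1=0$, Eq. (11) gives $\|My\|\le c_*$. The $\varphi_0$ components of the system then give $\Omega^2=1+O(\beta)$.

Next, $s=iLy/\Omega$ and

$$
(\Omega^2-L^2)y=-i\Omega\beta My. \tag{12}
$$

Let $\hat y=y_0\varphi_0+y_2\varphi_2$. On the orthogonal complement of $\varphi_0,\varphi_2$, the operator $\Omega^2-L^2$ has a uniformly bounded inverse into the domain of $L^2$. So $y-\hat y=O(\beta)$ in that domain, and (11) yields $|y_2|^2-|y_0|^2=O(\beta^2)$ and $|y_0|^2=\frac12+O(\beta)$.

By parity, $M_{mn}=0$ for $m,n\in\{0,2\}$. Eliminating $y-\hat y$ from (12) gives, for $m=0,2$,

$$
(\Omega^2-1)y_m=-\beta^2\sum_{n\ne0,2}\frac{M_{mn}\langle\varphi_n,M\hat y\rangle}{1-\ell_n^2}+O(\beta^3).
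$$

Multiply by $\ell_m\bar y_m$, sum over $m$, and use (10):

$$
(\Omega^2-1)\left(|y_2|^2-|y_0|^2\right)=-\beta^2\sum_{n\ge3}\frac{\ell_n}{\ell_n^2-1}\,|\langle\varphi_n,M\hat y\rangle|^2+O(\beta^3).
$$

The left side is $O(\beta^3)$. The sum on the right is a positive definite form in $(y_0,y_2)$. Indeed, for $\hat y\ne0$ the function $M\hat y$ is a nonzero polynomial times $e^{-3\xi^2/2}$, so it is not in the span of $\varphi_0,\varphi_1,\varphi_2$. This is a contradiction for small $\beta$. ∎

### 3.2 Airy beams

For the beam (6) with $a$ real, Eq. (8) is

$$
w_z=\mathcal Aw+2ib\varphi\varphi'\operatorname{Im}w,\qquad \mathcal Aw=-iLw-ib\varphi(\varphi\operatorname{Im}w)'.
$$

We first check that this defines a flow. The operator $\mathcal A$ is skew-symmetric on the real Hilbert space $L^2$. Put $\mathcal N=1-\partial_\xi^2+\xi^2$. The functions $\varphi^2$ and $(\varphi^2)'$ are bounded, and $(\varphi^2)'''=O(1+|\xi|)$. Integration by parts on Schwartz functions therefore gives

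$$
\|\mathcal Aw\|\le c_*\|\mathcal Nw\|,\qquad |\operatorname{Re}\langle\mathcal Aw,\mathcal Nw\rangle|\le c_*\langle w,\mathcal Nw\rangle .
$$

By Nelson's commutator theorem [14], these two bounds make $\mathcal A$ essentially skew-adjoint. The remaining term is bounded, so (8) generates a strongly continuous group $\mathcal U(z)$ on $L^2$.

**Theorem 4.** *Assume (4), let $a\ne0$, and put $\Gamma=|b|a^2\kappa/(4\pi)$. Then for every $z>0$,*

$$
\sup_{\|w_0\|=1}\|\operatorname{Re}\,\mathcal U(z)w_0\|\ge e^{\Gamma z}/\sqrt2 .
$$

*Consequently, for each $\Gamma'<\Gamma$ there is $w_0\in L^2$ for which $e^{-\Gamma'z}\|\operatorname{Re}\,\mathcal U(z)w_0\|$ is unbounded on $z>0$.*

*Proof.* We use short-wavelength packets, as in the theory of fluid instabilities [15]. The Airy tail consists of two counter-propagating waves, and one of them sees a focusing nonlinearity of constant strength.

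Write $\varphi=\chi+\bar\chi$, where $\chi=\frac a2(\operatorname{Ai}\pm i\operatorname{Bi})(\kappa\xi)$ solves $L\chi=0$. The Wronskian of Ai and Bi is $1/\pi$, so we can choose the sign to make $b\operatorname{Im}(\bar\chi\chi')=-\Gamma$. As $\xi\to-\infty$, the quantity $|\xi|^{1/4}|\chi|$ tends to a constant $c_1>0$, and [16]

$$
\chi'/\chi=ip(\xi)+O(|\xi|^{-1}),\qquad p(\xi)=\pm(2k_2|\xi|)^{1/2}.
$$

Consider the envelope equation

$$
iW_z+\tfrac12W_{\eta\eta}+2\Gamma\operatorname{Re}W=0. \tag{13}
$$

It has the solutions

$$
W=\int\vartheta(k)\,e^{\nu(k)z}\left(1+\frac{2i\nu(k)}{k^2}\right)\cos k\eta\;dk,\qquad \nu^2=\frac{k^2}2\left(2\Gamma-\frac{k^2}2\right).
$$

Given $0<\delta<\Gamma$, take a nonzero real $\vartheta\in C_c^\infty$ supported so near $k=\sqrt{2\Gamma}$ that $\nu\ge\Gamma-\delta$ on its support. Then $\|W(z)\|\ge e^{(\Gamma-\delta)z}\|W(0)\|$. Both $W$ and $\partial_\eta^{-1}\operatorname{Re}W$ are Schwartz functions.

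Fix a bounded interval of $z$ and let $N\to\infty$. Define $\xi_0(z)$ by $\xi_0'=p(\xi_0)$ and $\xi_0(0)=-N$, so that $\xi_0=-N+O(N^{1/2})$. With $\eta=\xi-\xi_0(z)$, put

$$
w_N=N^{1/4}\zeta(\eta/N^{1/2})\,(\chi W+\bar\chi Z),\qquad Z=-\frac{i\Gamma}{p(\xi_0)}\,\partial_\eta^{-1}\operatorname{Re}W .
$$

Here $\zeta$ is a smooth compactly supported cutoff equal to $1$ near $0$.

On the support of $w_N$ we have $\chi'/\chi=ip(\xi_0)+O(N^{-1/2}(1+|\eta|))$, $\varphi\chi=O(N^{-1/2})$ and $Z=O(N^{-1/2})$. Also $\varphi\chi'-\varphi'\chi=2i\operatorname{Im}(\bar\chi\chi')$. Up to errors of size $N^{-3/4}$ times a rapidly decreasing function of $\eta$, it follows that

$$
\begin{aligned}
(i\partial_z-L)(\chi W)&=\chi\left(iW_z+\tfrac12W_{\eta\eta}\right),\\
(i\partial_z-L)(\bar\chi Z)&=-2ip(\xi_0)\bar\chi Z_\eta=-2\Gamma\bar\chi\operatorname{Re}W,\\
b\varphi\operatorname{Im}(\varphi w'-\varphi'w)&=-2\Gamma(\chi+\bar\chi)\operatorname{Re}W\qquad\text{for }w=\chi W+\bar\chi Z.
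\end{aligned}
$$

By (13), the first two lines add up to the third. Errors from the cutoff decay faster than any power of $N$. Thus $w_N$ solves (8) with a residual of norm $O(N^{-1/2})$, and Duhamel's formula gives $\|\mathcal U(z)w_N(0)-w_N(z)\|\to0$.

Finally, $\|w_N(z)\|\to c_1\|W(z)\|$. Since $\chi^2$ oscillates with wavenumber of order $N^{1/2}$, we have $\int w_N^2\to0$, and hence $\|\operatorname{Re}w_N(z)\|\to c_1\|W(z)\|/\sqrt2$. Letting $\delta\to0$ proves the bound. The last assertion follows from the uniform boundedness principle. ∎

The growth is not an artifact of the gauge. Up to a unimodular factor, $\delta Q=w-i\gamma\varphi\,\delta\Phi$ with $\delta\Phi_\xi=2\varphi\operatorname{Re}w$, so $|\delta Q|\ge|\operatorname{Re}w|$. By taking $\vartheta$ in a fixed two-dimensional space we can impose $\int\varphi\operatorname{Re}w_N(0)=0$. Then $\|\varphi\,\delta\Phi\|=O(N^{-1/4})$ at $z=0$, and the same lower bound holds for $\delta Q$.

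### 3.3 Periodic beams

By a translation and a constant phase we may take $a_\pm>0$ in (7). Rescaling $\xi$ and $z$ makes $k=1$ and replaces $b$ by $b/k$. Define

$$
S=\frac bk(a_+^2+a_-^2),\qquad D=\frac bk(a_+^2-a_-^2),\qquad R=\frac{2b}ka_+a_-,\qquad K=D+2,
$$

so that $R^2=S^2-D^2>0$. We will show that long-wave stability is governed by the quartic

$$
\mathcal P(Y)=Y^4+(3R^2-3K^2+4)Y^2+S(S^2-3K^2-4)Y+4K^2. \tag{14}
$$

**Lemma 2.** *If $|S|>|D|$, then $\mathcal P$ has a non-real root.*

*Proof.* By the symmetry $(S,Y)\to(-S,-Y)$ we may take $S>0$. Put $t=|K|$, and suppose all four roots $Y_i$ are real. Their sum is zero. The arithmetic–geometric mean inequality gives

$$
2(3t^2-4-3R^2)=\sum Y_i^2\ge4\Big|\prod Y_i\Big|^{1/2}=8t .
$$

Hence $0<3R^2\le(3t+2)(t-2)$. So $t>2$ and $S_0<S\le S_1$, where

$$
S_0=|D|\in\{t-2,\ t+2\},\qquad S_1^2=S_0^2+\tfrac13(3t+2)(t-2).
$$

Fix $D$ and $X>0$, and regard $\mathcal P(-X)$ as a function of $S$. At the endpoints,

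$$
\begin{aligned}
\mathcal P(-X)\big|_{S_0}&=(X-t)^2(X^2+2tX+4)\ge0,\\
\mathcal P(-X)\big|_{S_1}&=(X^2-2t)^2+S_1(3t^2+4-S_1^2)X>0 .
\end{aligned}
$$

The last inequality holds because $S_0\le t+2$ gives $3t^2+4-S_1^2\ge\frac13(3t-2)(t-2)>0$.

The derivative $\partial_S\mathcal P(-X)=X(3t^2+4+6SX-3S^2)$ changes sign exactly once on $S>0$, from positive to negative. Therefore $\mathcal P(-X)>0$ for $S_0<S\le S_1$. Also $\mathcal P(0)>0$. All four roots are then positive, which contradicts their zero sum. ∎

**Theorem 5.** *Assume (4). Every beam (7) with $a_+a_-\neq0$ is modulationally unstable. More precisely, let $Y_0$ be a root of (14) with $\operatorname{Im}Y_0<0$. For every sufficiently small Floquet exponent $\mu>0$, Eq. (8) has a spatially bounded mode with frequency*

$$
\Omega=\frac{2\mu}{Y_0}+o(\mu),\qquad \operatorname{Im}\Omega>0,
$$

*in the rescaled units.*

*Proof.* Put $w=w^+e^{-i\Omega z}+\overline{w^-e^{-i\Omega z}}$. Eq. (8) becomes

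$$
(\Omega-L)w^+=b\varphi J,\qquad(\Omega+L)w^-=-b\bar\varphi J,
$$

$$
2iJ=\bar\varphi\,\partial_\xi w^+-\bar\varphi'w^+-\varphi\,\partial_\xi w^-+\varphi'w^- .
$$

Expand $J=\sum_{n\text{ even}}J_ne^{i(n+\mu)\xi}$ and $w^\pm=\sum_{m\text{ odd}}w^\pm_me^{i(m+\mu)\xi}$. On the $m$-th harmonic, $L$ acts as $\ell_m=\frac12[(m+\mu)^2-1]$. The three equations give

$$
w_m^+=\frac{b(a_+J_{m-1}+a_-J_{m+1})}{\Omega-\ell_m},\qquad w_m^-=-\frac{b(a_+J_{m+1}+a_-J_{m-1})}{\Omega+\ell_m},
$$

$$
(n+\mu)J_n=\ell_{n+1}\left(a_+w^+_{n+1}-a_-w^-_{n+1}\right)+\ell_{n-1}\left(a_-w^+_{n-1}-a_+w^-_{n-1}\right).
$$

Let $\Omega=c\mu$, with $c$ in a small closed disc about $2/Y_0$ in the upper half-plane. Define

$$
f_m=\frac{\mu\ell_m}{\Omega^2-\ell_m^2},\qquad e_m=\frac{\mu\Omega}{\Omega^2-\ell_m^2}.
$$

Eliminating $w^\pm$ leaves the three-term recurrence

$$
\left[S(f_{n+1}+f_{n-1})+D(e_{n+1}-e_{n-1})-\frac{n+\mu}c\right]J_n+R\left(f_{n+1}J_{n+2}+f_{n-1}J_{n-2}\right)=0. \tag{15}
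$$

For $|m|\ge3$ we have $f_m=O(\mu/m^2)$ and $e_m=O(\mu^2)$, uniformly on the disc. Moreover $f_{\pm3}=-\mu/4+O(\mu^2)$. The rows $|n|\ge4$ can therefore be solved by a Neumann series in the norm $(\sum n^2|J_n|^2)^{1/2}$, analytically in $c$. This gives $J_{\pm4}=O(\mu)J_{\pm2}$, which changes the rows $n=\pm2$ by $O(\mu^2)$.

To write the remaining three rows, define

$$
f(\lambda)=\frac\lambda{c^2-\lambda^2},\qquad \tau(\lambda)=\frac{2\lambda}c+\frac S2(\lambda-1),
$$

$$
T(\lambda)=\frac{S\lambda-Dc}{c^2-\lambda^2}-\tau(\lambda),\qquad G(\lambda)=\frac{S\lambda+Dc}{c^2-\lambda^2}-\frac\lambda c .
$$

Let a subscript $\pm$ on these functions denote evaluation at $\lambda_\pm=1\pm\mu/2$. Since $\ell_{\pm1}=\pm\mu\lambda_\pm$, the rows $n=2,0,-2$ become, after changing the sign of the last,

$$
\begin{pmatrix}T_++O(\mu^2)&Rf_+&0\\ Rf_+&G_+-G_-&-Rf_-\\ 0&Rf_-&T_-+O(\mu^2)\end{pmatrix}\begin{pmatrix}J_2\\J_0\\J_{-2}\end{pmatrix}=0 .
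$$

As $\mu\to0$, the determinant divided by $\mu$ converges uniformly on the disc to

$$
T^2\,\partial_\lambda\!\left(G-\frac{R^2f^2}{T}\right)\Big|_{\lambda=1}, \tag{16}
$$

understood with the denominators $T$ cleared.

Put $F=(c^2-\lambda^2)T$ and $U=D^2+\tau(S\lambda+Dc)$. Using $R^2=S^2-D^2$, we find

$$
G-\frac{R^2f^2}T=-\frac UF-\frac\lambda c .
$$

At $\lambda=1$, with $Y=2/c$ and primes denoting $\partial_\lambda$,

$$
\begin{aligned}
U&=DK+SY,& U'&=2SY+2D+\tfrac12S^2+\tfrac12SDc,\\
F&=S+Y-Kc,& F'&=3Y+\tfrac32S-2c-\tfrac12Sc^2 .
\end{aligned}
$$

Multiplying out gives $U'F-UF'+F^2/c=\frac c4\mathcal P(Y)$. Hence (16) equals

$$
-\frac{c\,\mathcal P(2/c)}{4(c^2-1)^2}.
$$

By Hurwitz's theorem, the determinant has a zero $c(\mu)\to2/Y_0$. It yields a nonzero solution of (15), and hence a nonzero mode $w^\pm\in H^3_{\rm loc}$ with Floquet exponent $\mu$. Lemma 2 shows that a root $Y_0$ with $\operatorname{Im}Y_0<0$ always exists, since $\mathcal P$ has real coefficients. ∎

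Theorem 5 is consistent with the simulations of [10], because a ring of fixed length excludes sufficiently small $\mu$.

## 4. Conclusion

Resonant states of Eq. (1) exist precisely under condition (4), and all of them are given by (5). Although the three families come from the same linear equation, their stability differs. The fundamental Gaussian beam is nonlinearly stable at every power and tolerates small detuning of the fiber. The first excited beam is spectrally stable at low power. The Airy beams (6) amplify perturbations at a rate of at least $\Gamma$. Every periodic beam of non-constant intensity is modulationally unstable, whatever its amplitude, period or current.

## 5. Future work

We have not determined the stability of the Hermite beams with $n\ge2$, or of the beam $n=1$ at high power. Theorems 4 and 5 concern the linearized equation, and the nonlinear development of these instabilities remains to be studied. The same is true of the effect of third-order dispersion.
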